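# Local observables of warped convolutions: none in three or more dimensions, and a minimal length in two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz and Summers showed that warped convolution turns a quantum field theory into a new covariant, wedge-local theory. We study the observables of the new theory in regions smaller than wedges. In dimension $d\ge3$ we determine the algebras of all such regions, for every strictly local initial theory. In particular, opposite wedge algebras intersect trivially, which disproves a conjecture of Buchholz and Summers. In $d=2$ we show that the warped massive free field has a minimal length: the vacuum is cyclic for large double cones, while the algebras of small double cones are trivial. Its wedge algebras are not hyperfinite.

## 1. Setting and results

Let $U$ be a continuous positive-energy representation of the connected Poincaré group of $\mathbb R^d$ on a separable Hilbert space $\mathcal H\neq\mathbb C\Omega$. The invariant unit vector $\Omega$ spans the translation-invariant vectors. Write $U(x)=e^{iPx}=\int e^{ipx}dE(p)$, $\alpha_x=\operatorname{Ad}U(x)$ and $\omega=\langle\Omega,\cdot\,\Omega\rangle$. Let $P_\Omega$ be the projection onto $\mathbb C\Omega$, and $V_+$ the closed forward cone. A bounded operator $A$ is *smooth* if $x\mapsto\alpha_x(A)$ is smooth in norm.

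Let $W\mapsto\mathcal M(W)$ be an isotonous, covariant, local net of von Neumann algebras indexed by closed wedges, each having $\Omega$ as a cyclic vector. Put
$$W_0=\{x_1\ge|x_0|\},\qquad Qp=\kappa(p_1,p_0,0,\dots,0),\qquad\kappa>0 .$$
For $W=\Lambda W_0+a$ let $Q_W=\Lambda Q\Lambda^{-1}$. One has $Q_{W'}=-Q_W$, which in $d=2$ is a definition. With $A_Q=\int\alpha_{Qp}(A)\,dE(p)$, the deformed algebras are
$$\mathcal M_\kappa(W)=\{A_{Q_W}:A\in\mathcal M(W)\text{ smooth}\}'',\qquad \mathcal M_\kappa(\mathcal R)=\bigcap_{W\supset\mathcal R}\mathcal M_\kappa(W).$$
Two wedges are *parallel* if they are translates of each other. They are *opposite* if one is parallel to the causal complement of the other.

### Previous results

* The main theorem of Buchholz and Summers [BS], which generalizes work of Grosse and Lechner [GL1], says that the wedge net $\mathcal M_\kappa$ is again isotonous, covariant and local, with cyclic vacuum. For $d>2$ they state without proof that bounded regions have trivial algebras. They conjecture that intersections of opposite wedges have non-trivial algebras.
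* Buchholz, Lechner and Summers [BLS] gave complete proofs of that theorem in the bounded setting used here. They showed that the modular data are unchanged and that, for $d>2$, the vacuum is not cyclic for the algebras of spacelike cones.
* In $d=2$ the warped free field of mass $m$ has scattering function $S(\theta)=e^{2i\kappa m^2\sinh\theta}$ [GL1, L2]. The existence theorems for local observables [L1, AL] require $S$ to be bounded on a strip wider than the physical one, which fails here.
* For this model, Lechner and Scotford [LS] proved that the relative commutant of a *lightlike* translate of the wedge algebra is trivial. To my knowledge, it was not known for any double cone of positive size whether its algebra is trivial.

### New results

**Theorem A.** *Let $d\ge3$. Assume that the undeformed theory is strictly local: $\Omega$ is cyclic for $\bigcap_{W\supset\mathcal O}\mathcal M(W)$ for some bounded region $\mathcal O$.*

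1. *$\mathcal M_\kappa(W_1)\cap\mathcal M_\kappa(W_2)=\mathbb C1$ for all opposite wedges $W_1,W_2$, however large their overlap. If $d\ge4$, this holds for all non-parallel wedges.*
2. *Let $\mathcal R\ne\emptyset$ be contained in a wedge. If $\mathcal R$ lies in two non-parallel wedges, then $\mathcal M_\kappa(\mathcal R)=\mathbb C1$. Otherwise $\mathcal M_\kappa(\mathcal R)$ is the algebra of the smallest wedge containing $\mathcal R$.*

For $d=2$, take the free scalar field of mass $m>0$. Put $\mathcal N=\mathcal M_\kappa(W_0)$ and $\mathcal N_s=\alpha_{(0,s)}(\mathcal N)$, and let $\Delta$ be the modular operator of $(\mathcal N,\Omega)$. By [BLS], $\mathcal N'=\mathcal M_\kappa(W_0')$, so the algebra of the double cone of radius $r$ is
$$\mathcal A(r)=\mathcal N_{-r}\cap\mathcal N_r' .$$

**Theorem B.** *Let $m,\kappa>0$ be arbitrary.*

1. *Let $s_0=c_0\sqrt{\kappa\log(2+1/(\kappa m^2))}$, where $c_0$ is a suitable universal constant. For $s>s_0$ the map*
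$$\Xi_s:\mathcal N\to\mathcal H,\qquad X\mapsto\Delta^{1/4}U(0,s)X\Omega,$$
*is nuclear. For $2r>s_0$, $\mathcal A(r)$ is a type III factor with $\Omega$ as a cyclic vector.*
2. *There is $r_0>0$ such that $\mathcal A(r)=\mathbb C1$ for $r<r_0$.*
3. *$C^*(\mathcal N,\mathcal N')$ contains the compact operators, and $\mathcal N$ is not injective.*

Thus there is a critical radius $0<r_*<\infty$, with local observables above it and none below it, and $r_*\to0$ as $\kappa\to0$. Part 2 implies the theorem of [LS], because a lightlike segment can be boosted into an arbitrarily small double cone. A minimal length for scattering phases of this type was suggested on physical grounds in [DFG].

Theorem B is proved only for the free field, and the proof gives no explicit value for $r_0$.

## 2. Tools

Throughout, $c$ denotes positive constants that may change from line to line. We write $\hat f(p)=\int f(x)e^{ipx}dx$, denote the inverse transform by $\check{\ }$, and put $B[f]=\int f(x)\alpha_x(B)\,dx$.

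We use the following facts from [BLS, §2] and [R, Ch. 4]. Here $R,R'$ are skew-symmetric for the Minkowski product, and $A,B$ are smooth.

**(T1)** The map $A\mapsto A_R$ is linear, preserves smoothness and adjoints, and commutes with translations. It also commutes with those Lorentz transformations that commute with $R$. Moreover $A_R\Omega=A\Omega$ and $(A_R)_{R'}=A_{R+R'}$.

**(T2)** For some fixed $n_0$, $\|A_R\|\le c\sum_{|\nu|\le n_0}\|\partial^\nu A\|$. The derivatives refer to the action $\alpha$.

**(T3)** $A_RB_R=(A\times_RB)_R$, where $A\times_RB=(2\pi)^{-d}\iint e^{-iuv}\alpha_{Ru}(A)\alpha_v(B)\,du\,dv$ is an oscillatory integral.

For a norm-smooth, compactly supported function $F:\mathbb R^{2d}\to B(\mathcal H)$, define
$$I(F)=\iint U(x)\check F(x,y)U(y)\,dx\,dy .$$
This is the meaning of $\iint dE(p)F(p,q)\,dE(q)$. If $F$ is scalar, then $I(F)=F(P,P)$. Integration by parts gives
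$$\|I(F)\|\le c\sum_{|\nu|\le2d+2}\iint\|\partial^\nu F(p,q)\|\,dp\,dq.\tag{1}$$
By [BLS, §2.2], $A_R=\int dE(p)\,\alpha_{Rp}(A)=\int\alpha_{Rq}(A)\,dE(q)$. Hence, for $g,h\in C_c^\infty(\mathbb R^d)$,
$$g(P)A_RB_{R'}h(P)=I\big(g(p)h(q)\,\alpha_{Rp}(A)\alpha_{R'q}(B)\big).\tag{2}$$

A change of variables shows that $I(U(a)FU(b))=I(e^{ipa+iqb}F)$. By Fourier decomposition, a smooth function of $P$ standing to the left of $F$ may therefore be replaced by the same function of $p$. One standing to the right may be replaced by the same function of $q$. These functions may depend smoothly on $p,q$.

Since $(p-q)Q(p-q)=0$, applying $\alpha_{Q(p-q)}$ to the integrand in (2) does not change $I$. Doing this for the product $B_{-Q}A_Q$ gives a version of the commutator computation in [BS]:
$$g(P)[A_Q,B_{-Q}]h(P)=I\big(g(p)h(q)\,[\alpha_{Qp}(A),\alpha_{-Qq}(B)]\big).\tag{3}$$

Finally, we use three standard facts about the vacuum.

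* For every $v\neq0$, $U(\tau v)\to P_\Omega$ weakly as $\tau\to\infty$. Indeed, Lorentz covariance makes the spectrum of $Pv$ on $\Omega^\perp$ absolutely continuous, both for $d\ge3$ and for the massive free field in $d=2$.
* A translation-invariant $*$-algebra of bounded operators with cyclic vector $\Omega$ is irreducible.
* $\mathcal N$ is a type III$_1$ factor, and $\bigcap_s\mathcal N_s=\bigcap_s\mathcal N_s'=\mathbb C1$; see [L1, §2].

## 3. Proof of Theorem A

We show that $P_\Omega$ belongs to the commutant of the intersection. This criterion is also used in [LS].

**Lemma 1.** *Let $W_1,W_2$ be non-parallel wedges. Suppose that some $v\ne0$ satisfies $W_i'+\tau v\subset W_i'$ for $\tau\ge0$ and $i=1,2$. Then $\mathcal Z=\mathcal M_\kappa(W_1)\cap\mathcal M_\kappa(W_2)$ is trivial.*

*Proof.* Put $Q_i=Q_{W_i}$ and $R=Q_1-Q_2$. Every wedge $W$ is a translate of $Q_WV_++\ker Q_W$, so $R\ne0$.

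Choose smooth $B\in\mathcal M(W_1')$ and $C\in\mathcal M(W_2')$, both localized in bounded regions. By strict locality, the vectors $B^*\Omega$ so obtained are dense, and so are the vectors $C\Omega$. The uniformly bounded operators
$$T_\tau=\alpha_{\tau v}(B_{-Q_1}C_{-Q_2}),\qquad\tau\ge0,$$
lie in $\mathcal Z'$. By (2), $g(P)T_\tau h(P)=I(\alpha_{\tau v}\circ F)$, where
$$F(p,q)=g(p)h(q)\,\alpha_{-Q_1p}(B)\alpha_{-Q_2q}(C).$$

All values of $F$, and hence of $\check F$, lie in one algebra $\mathcal M(\tilde W)$ with $\tilde W$ parallel to $W_1'$. For $D\in\mathcal M(\tilde W)$, every weak limit point of $\alpha_{\tau v}(D)$ lies in $\mathcal M(\tilde W)$ and maps $\Omega$ to $\omega(D)\Omega$. Since $\Omega$ is separating, $\alpha_{\tau v}(D)\to\omega(D)1$ weakly.

Dominated convergence now gives $I(\alpha_{\tau v}\circ F)\to I(\omega\circ F)$ weakly. Thus $T_\tau$ converges weakly to the function
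$$p\mapsto\langle B^*\Omega,U(Rp)C\Omega\rangle$$
of $P$. By uniform approximation, $w(P)\in\mathcal Z'$ for $w(p)=\langle\xi,U(Rp)\xi\rangle$ and any unit vector $\xi\perp\Omega$.

Now $w(p)=1$ holds exactly when $U(Rp)\xi=\xi$, that is, when $Rp=0$. Hence $E(\ker R)\in\mathcal Z'$. The subspace $\ker R$ lies in a hyperplane $\{p:pu=0\}$ with $u\neq0$. So the range of $E(\ker R)$ is fixed by all $U(\tau u)$, and $E(\ker R)=P_\Omega$.

Every $X\in\mathcal Z$ therefore satisfies $X\Omega=\omega(X)\Omega$. Since $\Omega$ is separating for $\mathcal M_\kappa(W_1)$, we get $X=\omega(X)1$. ∎

*Proof of Theorem A.* For opposite wedges, take $v$ along their edges. In general, the condition on $v$ consists of four homogeneous linear inequalities. If $d\ge4$, choose $v\ne0$ for which three of them are equalities, and choose its sign to satisfy the fourth. This proves part 1.

For part 2, let $\mathcal R\subset W_1\cap W_2$ with $W_1,W_2$ non-parallel. If a vector $v$ as in Lemma 1 exists, we are done. Otherwise the closed convex set $W_1\cap W_2$ contains no ray, since a ray in direction $-v$ would supply such a $v$. The set is then bounded, so it lies in two opposite wedges, and part 1 applies. Finally, if all wedges containing $\mathcal R$ are parallel, their intersection is a wedge, and isotony gives the claim. ∎

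## 4. Large double cones: proof of Theorem B.1

From now on $d=2$, and $\mathcal H$ is the Bose Fock space over $L^2(\mathbb R,d\theta)$, with $p(\theta)=m(\cosh\theta,\sinh\theta)$. In this section we use units with $m=1$, and the constants $c$ are universal.

The modular operator is that of the free field [BLS]. Thus $\Delta^{1/4}$ shifts all rapidities by $-i\pi/2$, and
$$\Xi_sX=e^{-sP_0}G,\qquad G=\Delta^{1/4}X\Omega,\qquad\|G\|\le\|X\|.$$
Fix $X\in\mathcal N$ with $\|X\|\le1$. Let $\Psi_n$ and $G_n$ be the $n$-particle components of $X\Omega$ and $G$.

Multiplication by
$$\rho_n(\theta)=\exp\Big(i\kappa\sum_{j<l}\sinh(\theta_l-\theta_j)\Big)$$
turns the warped annihilator $a(\theta)_{-Q}=a(\theta)e^{ip(\theta)QP}$ into the Zamolodchikov annihilator for $S(\theta)=e^{2i\kappa\sinh\theta}$. This identifies $\mathcal N$ with the right wedge algebra of Lechner's model for $S$ [GL1, L2, LS]. We use the following result of [L1, §4]; see also [BC]. It requires boundedness of $S$ only on the physical strip.

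**Wedge analyticity.** *The function $\rho_n\Psi_n$ is the boundary value, as a tempered distribution, of a function holomorphic on*
$$\{\theta-i\lambda:\ \theta\in\mathbb R^n,\ \pi>\lambda_1>\dots>\lambda_n>0\}.$$
*There it is bounded by $(c/\delta(\lambda))^{n}$, where $\delta(\lambda)$ is the smallest gap between the numbers $0,\lambda_1,\dots,\lambda_n,\pi$.*

Put $\mathcal E(\theta)=\sum_j\cosh\theta_j$.

**Lemma 2.** *$G_n$ extends to a symmetric holomorphic function on $\{|\operatorname{Im}\zeta_j|<\pi/2\}$. If $\theta\in\mathbb R^n$ and $|\zeta_j-\theta_j|\le1$ for all $j$, then*
$$|G_n(\zeta)|\le\exp\big(cn\log(n+1)+c\kappa\,\mathcal E(\theta)^2\big).$$

*Proof.* The function $\rho_n^{-1}$ is entire. Since $\sum_{j,l}\cosh(\theta_j-\theta_l)\le\mathcal E(\theta)^2$, it satisfies $|\rho_n^{-1}(\theta-i\lambda)|\le e^{\kappa\mathcal E(\theta)^2}$. As $\Psi_n$ is symmetric, it continues to each of the $n!$ permuted tubes, with
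$$|\Psi_n(\theta-i\lambda)|\le(c/\delta(\lambda))^n\,e^{\kappa\mathcal E(\theta)^2}.\tag{4}$$

To join these continuations, consider $\Phi=\Psi_n\prod_je^{-\cosh3\zeta_j}$. For $\lambda\in(0,\frac13)^n$, the extra factor dominates the growth in (4). A contour shift shows that the Fourier transform $\tilde\Phi$ of the boundary value satisfies $e^{\lambda\cdot\xi}\tilde\Phi(\xi)\in L^2$ whenever the $\lambda_j$ are distinct. By Hölder's inequality this holds for all $\lambda\in(0,\frac13)^n$.

The continuations therefore belong to one holomorphic function on a connected tube. Bochner's tube theorem extends it to all $\lambda\in(0,\pi)^n$. By uniqueness of continuation in the direction $(1,\dots,1)$, its restriction to $\lambda_1=\dots=\lambda_n=\pi/2$ is $G_n$.

Now bound $\log|G_n(\zeta)|$ by its average over the polydisc of radius $\frac12$ about $\zeta$. This is allowed because $\frac32<\frac\pi2$. The fraction of the polydisc on which $\delta<u$ is at most $cn^2u$, so the average of $\log(1/\delta)$ is at most $c\log(n+1)$. The real parts $\theta'$ of its points satisfy $\mathcal E(\theta')\le e^{3/2}\mathcal E(\theta)$. Inserting (4) finishes the proof. ∎

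This bound grows like $e^{c\kappa N^2}$ at energy $N$, so approximation needs polynomials of degree about $\kappa N^2$. We show that the number of relevant *symmetric* polynomials is only exponential in $N$. The count uses occupation numbers, as in [BW].

**Approximation.** For an integer $N\ge1$, let $E^{(N)}$ be the spectral projection of $P_0$ for $[N-1,N)$, and put $\Theta_NX=E^{(N)}G$. Only particle numbers $n\le N$ contribute.

Let $J_k=[k-\frac12,k+\frac12)$ for $k\in\mathbb Z$. Let $\mathcal V_{N,D}$ be the image under $E^{(N)}$ of the span of the symmetrizations of
$$\prod_{j=1}^n1_{J_{k_j}}(\theta_j)(\theta_j-k_j)^{\nu_j},\qquad n\ge0,\quad\sum_j\cosh k_j\le2N,\quad\sum_j\nu_j\le D.$$
Write $\Pi_D$ for the orthogonal projection onto $\mathcal V_{N,D}$.

Every box $\prod_jJ_{k_j}$ that meets $\{\mathcal E<N\}$ satisfies $\sum_j\cosh k_j\le2N$. On each such box, replace $G_n$ by its Taylor polynomial of total degree $D$ at the centre. The resulting function is symmetric, and its restriction to the energy shell lies in $\mathcal V_{N,D}$. By Lemma 2 and Cauchy's estimates, the pointwise error is at most
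$$e^{cN\log(N+1)+c\kappa N^2}\sum_{|\nu|>D}2^{-|\nu|}\le e^{cN\log(N+1)+c\kappa N^2}\,3^n(3/4)^D .$$
The shell has volume at most $(2N)^n$. Summing over $n\le N$ gives
$$\|(1-\Pi_D)\Theta_N\|\le(3/4)^{D-D_N},\qquad D_N=\lceil cN\log(N+1)+c\kappa N^2\rceil.\tag{5}$$

**Counting.** The spanning vectors of $\mathcal V_{N,D}$ are labelled by finite multisets of pairs $(k,\nu)\in\mathbb Z\times\mathbb N_0$. Hence, for all $b,u>0$,
$$\dim\mathcal V_{N,D}\le e^{2bN+uD}\prod_{k,\nu}\big(1-e^{-b\cosh k-u\nu}\big)^{-1}.$$
Put $z(b)=\sum_ke^{-b\cosh k}$, so that $z(b)\le c\log(2+1/b)$. Using $(1-e^{-x})^{-1}\le1+1/x$, the logarithm of the product is
$$\sum_{j\ge1}\frac{z(jb)}{j(1-e^{-ju})}\le c_b+\frac{2z(b)}u ,$$
where $c_b$ depends only on $b$. Optimizing over $u$ gives
$$\dim\mathcal V_{N,D}\le\exp\big(c_b+2bN+\sqrt{8z(b)D}\big).\tag{6}$$

**Nuclearity.** Write
$$\Theta_N=\Pi_{D_N}\Theta_N+\sum_{D\ge D_N}(\Pi_{D+1}-\Pi_D)\Theta_N .$$
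The nuclear norm of each term is at most its rank times its norm. By (5), (6) and $\sqrt{D_N+j}\le\sqrt{D_N}+\sqrt j$,
$$\|\Theta_N\|_1\le c_b'\exp\big(2bN+\sqrt{8z(b)D_N}\big).$$
Hence $\|\Xi_s\|_1\le\sum_Ne^{-s(N-1)}\|\Theta_N\|_1$ is finite once $s>2b+c\sqrt{\kappa z(b)}$. Taking $b=\sqrt\kappa$ and restoring $m$ gives the stated $s_0$.

**Cyclicity.** The rest is the argument of [BL] and [L1, §2], which needs only one splitting distance. Fix $s_0<s<2r$. Nuclearity of $\Xi_s$ gives a type I factor between $\mathcal N_s$ and $\mathcal N$ [BDL, BL].

Put $\mathcal A(a,b)=\mathcal N_a\cap\mathcal N_b'$. For $b-a\ge s$ it follows that
$$\mathcal A(a,b)'=\mathcal N_a'\vee\mathcal N_b\cong\mathcal N_a'\,\bar\otimes\,\mathcal N_b,$$
so $\mathcal A(a,b)$ is a type III factor. The same isomorphism gives
$$\bigcap_{t\geq s}\mathcal A(-t,t)'\cong\bigcap_{t\ge s}\mathcal N_{-t}'\,\bar\otimes\,\mathcal N_t=\mathbb C1.$$
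Factorizing $\mathcal H$ by two nested type I factors gives Müger's identity $\mathcal A(a,b)\vee\mathcal A(b,b')=\mathcal A(a,b')$, whenever both intervals have length at least $s$. So the translates of $\mathcal A(s/2)$ generate $B(\mathcal H)$. The Reeh–Schlieder argument now shows that $\Omega$ is cyclic for the larger algebra $\mathcal A(r)$. ∎

## 5. Small double cones: proof of Theorem B.2 and B.3

Let $\mathcal N_c\subset\mathcal N$ and $\mathcal N'_c\subset\mathcal N'$ be the C*-subalgebras on which translations act norm-continuously, and put
$$\mathcal D=C^*(\mathcal N_c,\mathcal N'_c).$$
Both remaining assertions follow from the next statement, as shown in §5.4.

**Proposition 3.** *Every state $\varphi$ of $B(\mathcal H)$ that agrees with $\omega$ on $\mathcal D$ satisfies $\varphi(P_\Omega)>0$.*

Write $\mathcal M=\mathcal M(W_0)$, and let $E_\eta$ be the spectral projection of $P_0$ for $[0,\eta]$. Use the coordinates $x^\pm=(x_1\pm x_0)/2$ and $p_\pm=p_0\pm p_1$. Then
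$$W_0=\{x^\pm\ge0\},\qquad px=p_-x^+-p_+x^-,\qquad(2Qp)^\pm=\kappa p_\pm .$$
Let $\Lambda_t$ be the boost $p_\pm\mapsto e^{\pm t}p_\pm$, and put $\beta_t=\operatorname{Ad}U(\Lambda_t)$. Boosts commute with $Q$ and preserve $\mathcal N_c$ and $\mathcal N'_c$. On Fock space, $U(\Lambda_t)\to P_\Omega$ weakly as $|t|\to\infty$.

### 5.1 A convenient algebra

Let $\mathcal B$ be the span of the operators
$$\int F(x_1,\dots,x_n)\,\alpha_{x_1}(w_1)\cdots\alpha_{x_n}(w_n)\,dx,$$
where $F$ is a Schwartz function and the $w_j=e^{i\phi(f_j)}$ are Weyl operators with real $f_j\in C_c^\infty(\mathbb R^2)$. These operators are smooth. The space $\mathcal B$ is stable under adjoints, derivatives, Poincaré transformations and smearing with Schwartz functions. Both $(\mathcal B\cap\mathcal M)\Omega$ and $(\mathcal B\cap\mathcal M')\Omega$ are dense.

By the formula in (T3), the product $\times_Q$ multiplies the Fourier transform of the tensor product of two kernels by $e^{ipQk}$. Here $p$ and $k$ are the total momenta of the left and right factors. This is the Moyal tensor product of [GL2]. Hence $\mathcal B_Q=\{B_Q:B\in\mathcal B\}$ is a $*$-algebra. It is translation invariant with cyclic vacuum, and therefore irreducible.

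The same computation, with linearity and (T2), gives for smooth $B,C$ and every Schwartz function $F$
$$\iint F\,\alpha_x(B_Q)\alpha_y(C_Q)\,dx\,dy=\Big(\iint F_Q\,\alpha_x(B)\alpha_y(C)\,dx\,dy\Big)_Q,\qquad\hat F_Q(p,k)=e^{ipQk}\hat F(p,k).\tag{7}$$

**Lemma 4.** *Let $B,C\in\mathcal B$ and $K,N\in\mathbb N_0$. For $x\in W_0$, $y\in\mathbb R^2$ and $t\in\mathbb R$,*
$$\|[\alpha_{x+y}\beta_t(B),C]\|\le c\,e^{-K|t|}(1+|y|)^N(1+|x|)^{-N}.\tag{8}$$
*Moreover,*
$$\lim_{|t|\to\infty}\|[\beta_t(B_Q),C_{-Q}]\|=0,\qquad\lim_{\eta\to\infty}\|[B_Q,C_{-Q}](1-E_\eta)\|=0.\tag{9}$$

*Proof.* First take two Weyl operators, with one-particle wave functions $g$ and $h$. The commutator in (8) has norm at most
$$2\Big|\int e^{ip(\theta)(x+y)}g(\theta-t)\overline{h(\theta)}\,d\theta\Big| .$$
The functions $g,h$ and their derivatives decay faster than any exponential. So every derivative of $g(\theta-t)\overline{h(\theta)}$ is $O(e^{-K|t|-K|\theta|})$, for every $K$. For $x\in W_0$,
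$$|\partial_\theta(p(\theta)x)|=m(e^{-\theta}x^++e^\theta x^-)\ge c\,e^{-|\theta|}|x|,$$
and the higher derivatives of this phase are bounded by the modulus of the first. Integrating by parts $N$ times proves (8) for Weyl operators.

For $B,C\in\mathcal B$, expand the commutator by the Leibniz rule. This replaces $y$ by $y+\Lambda_tx_j-x_l'$, integrated against Schwartz kernels. The cost is a factor $ce^{N|t|}$, which is absorbed by increasing $K$.

For (9), apply (3) and (1) to $\beta_t(B)$ and $C$. Use cutoffs $g,h$ with uniformly bounded derivatives, supported within distance $1$ of $V_+$, and equal to $1$ on arbitrarily large compact parts of $V_+$. On their supports, $Q(p+q)=x+y$ with $x\in W_0$, $y$ bounded and $1+|x|\ge c(1+|p|+|q|)$. By (8), all derivatives occurring in (1) are
$$O\big(e^{-|t|}(1+|p|+|q|)^{-5}\big).$$
This is integrable, which proves the first limit. For the second, take $t=0$, and take $h$ supported in $q_0\ge\eta-1$ and equal to $1$ on large compact parts of $V_+\cap\{q_0\ge\eta\}$. ∎

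### 5.2 The key estimate

The mechanism is as follows. Exchanging a warped operator with one of momentum transfer $k$ translates it by $2Qk$. If $k_+$ is large, this moves it far into the wedge, where the state is known to be the vacuum.

**Lemma 5.** *Let $Y=C_Q[\check\chi]$, with $C\in\mathcal B$ and $\chi\in C_c^\infty(\{k_+>0\})$. For each $\varepsilon\in(0,1)$ there is $A\in\mathcal N_c$ with $\big|\|A\Omega\|-1\big|\le\varepsilon$ and*
$$\limsup_{t\to\infty}\ \sup_\psi\,|\psi(A^*\beta_t(Y)A)|\le2\varepsilon\|Y\| .$$
*The supremum is over all states $\psi$ of $B(\mathcal H)$ that agree with $\omega$ on $\mathcal N_c$.*

*Proof.* **Step 1: an annihilator almost localized in the wedge.** Choose a non-zero Schwartz function $g(x)=g_1(x^+)g_2(x^-)$ such that $\operatorname{supp}g_2\subset[1,2]$ and $\hat g(p)=0$ for $p_-\ge0$. For $B\in\mathcal B\cap\mathcal M$, the operator $L=B[g]$ satisfies $L\Omega=\hat g(P)B\Omega=0$. Since $\hat g(-P)\ne0$, we can choose $B$ so that $\|L^*\Omega\|=1$.

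These properties are preserved if we translate $g$ far in the $x^+$ direction. After doing so, there is $g_0\in C_c^\infty(W_0)$ with $\|g-g_0\|_1\|B_Q\|\le\varepsilon$. Put $A=B_Q[g_0]^*\in\mathcal N_c$. Then
$$\|A^*-L_Q\|\le\varepsilon,\qquad\big|\|A\Omega\|-1\big|\le\varepsilon.$$
By the Cauchy–Schwarz inequality and $\psi(A^*A)=\|A\Omega\|^2$,
$$|\psi((A^*-L_Q)\beta_t(Y)A)|\le2\varepsilon\|Y\|.$$
It remains to show that $\psi(L_Q\beta_t(Y)A)\to0$ uniformly in $\psi$.

**Step 2: translates of $L$.** Fix a multi-index $\nu$ and put $Z_x=\alpha_x(\partial^\nu L_Q)A$. We claim that for every $N$,
$$\sup_\psi\psi(Z_x^*Z_x)^{1/2}\le c\,(x^+)^{-N}\qquad(x^+\ge1,\ |x^-|\le1).\tag{10}$$

The part of $(\partial^\nu g)(\cdot-x)$ outside $W_0$ has $L^1$ norm $O((x^+)^{-N})$. So $Z_x$ is within $O((x^+)^{-N})$ of $\mathcal N_c$, and it suffices to estimate $\|Z_x\Omega\|$. By (7),
$$Z_x\Omega=\iint F(y,z)\,\alpha_{x+y}(B)\alpha_z(B^*)\Omega\,dy\,dz .$$
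Here $F$ is a Schwartz function independent of $x$, and $\hat F(p,q)=0$ for $p\in V_+$. By the spectrum condition, the same integral with the two operators in the opposite order vanishes. We may thus replace the product by a commutator. Then (8), with $t=0$, proves (10).

**Step 3: exchange.** Put $C_t=\beta_t(C)$ and $\chi_t=\chi\circ\Lambda_{-t}$, so that $\beta_t(Y)=(C_t)_Q[\check\chi_t]$. For $R\in\{Q,2Q\}$ define
$$L^R_x=(2\pi)^{-2}\int e^{-ikx}\chi_t(k)\,\alpha_{Rk}(L)\,dk .$$
The operator $\int L^R_x\alpha_x(C_t)\,dx$ is a product of translates of $B$ and $C_t$, smeared with the kernel whose Fourier transform is $e^{ipRk}\hat g(p)\chi_t(k)$. By (7), warped multiplication inserts the factor $e^{ipQk}$ in this order of the operators, and $e^{-ipQk}$ in the opposite order. Hence
$$L_Q\beta_t(Y)=\Big(\int L_x^Q\alpha_x(C_t)\,dx\Big)_Q,\qquad\int\alpha_x(C_t)_Q(L_x^{2Q})_Q\,dx=\Big(\int\alpha_x(C_t)L^Q_x\,dx\Big)_Q .$$
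Subtracting gives
$$L_Q\beta_t(Y)=\int\alpha_x(C_t)_Q\,(L_x^{2Q})_Q\,dx+\Big(\int[L_x^Q,\alpha_x(C_t)]\,dx\Big)_Q.\tag{11}$$

In the definition of $L^R_x$, integrate by parts four times in $k$. The area of $\operatorname{supp}\chi_t$ does not depend on $t$. This writes $L^R_x$ as a sum of integrals of the operators $\alpha_{Rk}(\partial^\nu L)$, with $|\nu|\le4$ and $k\in\operatorname{supp}\chi_t$. The measures involved have total mass at most $ce^{4t}(1+|x|^2)^{-2}$.

The last term of (11) therefore tends to zero in norm, by (T2) and by (8) with $N=0$ and $K$ large. The derivatives required by (T2) cost only a fixed power of $e^t$.

For the other term, let $t$ be large and $k\in\operatorname{supp}\chi_t$. Then $(2Qk)^+\ge ce^t$ and $|(2Qk)^-|\le1$. Also $\|\alpha_x(C_t)_Q\|=\|C_Q\|$. The Cauchy–Schwarz inequality and (10) give
$$\int\big|\psi\big(\alpha_x(C_t)_Q(L_x^{2Q})_QA\big)\big|\,dx\le c\,e^{4t}e^{-Nt},$$
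uniformly in $\psi$. Take $N=5$. ∎

The same proof, with $+$ and $-$ interchanged, treats $\chi\in C_c^\infty(\{k_->0\})$ and $t\to-\infty$.

### 5.3 Proof of Proposition 3

Let $(\pi,\mathcal K,\xi)$ be the GNS representation of $\varphi$. The formula $VD\Omega=\pi(D)\xi$, for $D\in\mathcal D$, defines an isometry $V:\mathcal H\to\mathcal K$ with $\pi(D)V=VD$.

**Step 1: $\varphi=\omega$ on $\mathcal B_Q$.** Take $Y,\varepsilon,A$ as in Lemma 5. Choose $A'\in(\mathcal B\cap\mathcal M')_{-Q}\subset\mathcal N'_c$ with $\|(A'-A)\Omega\|\le\varepsilon$. Put $A_t=\beta_{-t}(A)$ and $A_t'=\beta_{-t}(A')$.

Both operators lie in $\mathcal D$, so $\|\pi(A_t-A'_t)\xi\|\le\varepsilon$. Applying Lemma 5 to $\psi=\varphi\circ\beta_{-t}$ gives
$$\limsup_{t\to\infty}|\varphi(A_t'^*YA_t')|\le7\varepsilon\|Y\| .$$
By (9), $\|[Y,A_t'^*]\|\to0$. Therefore
$$\varphi(A_t'^*YA'_t)=\langle\pi(Y^*)\xi,VU(\Lambda_{-t})A'^*A'\Omega\rangle+o(1)\ \longrightarrow\ \varphi(Y)\|A'\Omega\|^2 .$$
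Letting $\varepsilon\to0$ shows that $\varphi(Y)=0$. Taking adjoints gives the same conclusion when $\chi$ is supported in $k_+<0$.

So the bounded continuous function $x\mapsto\varphi(\alpha_x(C_Q))$ has Fourier transform supported in $\{k_+=0\}$. It is therefore independent of $x^-$. By the mirror argument it is independent of $x^+$. Thus $\varphi$ is translation invariant on $\mathcal B_Q$.

If the kernels of $C\in\mathcal B$ have compact support, some translate of $C_Q$ lies in $\mathcal N_c$, and so $\varphi(C_Q)=\omega(C_Q)$. By (T2), such operators are norm dense in $\mathcal B_Q$.

**Step 2: $V$ intertwines $\mathcal B_Q$.** Let $Y\in\mathcal B_Q$ and $X\in\mathcal B_Q\cap\mathcal N_c$. By Step 1,
$$\|\pi(Y)\xi-VY\Omega\|\le\|\pi(Y-X)\xi\|+\|(Y-X)\Omega\|=2\|(Y-X)\Omega\| .$$
The right side can be made arbitrarily small, so $\pi(Y)\xi=VY\Omega$. Since $\mathcal B_Q$ is an algebra with cyclic vector $\Omega$, it follows that $\pi(Y)V=VY$.

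**Step 3: $\xi$ has a non-zero finite-energy part.** Let $\Pi$ be the strong limit of $\pi(E_\eta)$ as $\eta\to\infty$. It commutes with $\pi(U(y))$, and $y\mapsto\pi(U(y))\Pi$ is strongly continuous. It also commutes with $\pi(\mathcal B_Q)$, because smooth operators are norm limits of operators with bounded energy transfer.

By Step 2, $V^*\pi(U(y))\Pi V\,U(-y)$ commutes with the irreducible algebra $\mathcal B_Q$. Hence
$$V^*\pi(U(y))\Pi V=\Big(\int e^{iky}d\mu(k)\Big)U(y),\tag{12}$$
where $\mu$ is the energy-momentum spectral measure of $\Pi\xi$. It satisfies $\int h\,d\mu=\varphi(h(P))$ for $h\in C_c^\infty(\mathbb R^2)$.

By irreducibility there are $B\in\mathcal B$ and $C\in\mathcal B\cap\mathcal M'$ with $Z=[B_Q,C_{-Q}]\ne0$. By (9), $\pi(Z)=\pi(Z)\Pi$. So $0\ne VZ=\pi(Z)\Pi V$, and (12) at $y=0$ gives $\mu\ne0$.

**Step 4: $\mu$ is concentrated at $0$.** Let $C\in\mathcal B\cap\mathcal M'$ and $0\le h\in C_c^\infty(\mathbb R^2)$. Since $C_{-Q}=(C_Q)_{-2Q}$, for all large $\eta$ we have the norm-convergent integral
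$$C_{-Q}\,h(P)=\int H(y)\,U(y)E_\eta\,dy,\qquad H(y)=(2\pi)^{-2}\int e^{-iky}h(k)\,\alpha_{-2Qk}(C_Q)\,dk .$$
The isometry $V$ intertwines $C_{-Q}\in\mathcal D$, the operators $H(y)$ in the norm closure of $\mathcal B_Q$, and their adjoints. Apply $V^*\pi(\cdot)\xi$ to the identity above, let $\eta\to\infty$, and use (12). This gives
$$\Big(\int h\,d\mu\Big)C\Omega=\int h(k)\,U(-2Qk)\,C\Omega\,d\mu(k).$$
By density, we may replace $C\Omega$ by a unit vector $\Phi\perp\Omega$. Then
$$\int h(k)\big(1-\operatorname{Re}\langle\Phi,U(-2Qk)\Phi\rangle\big)\,d\mu(k)=0 .$$
The bracket is strictly positive for $k\ne0$, because $Q$ is invertible. So $\mu$ is a positive multiple of $\delta_0$. By the mass gap, $P_\Omega=h(P)$ for a suitable $h$, and hence $\varphi(P_\Omega)=\mu(\{0\})>0$. ∎

### 5.4 Conclusion

*Proof of Theorem B.3.* Suppose that $\mathcal D$ contains no non-zero compact operator. Then $D+K\mapsto\omega(D)$, for $D\in\mathcal D$ and $K$ compact, is a well-defined state. Any extension of it to $B(\mathcal H)$ contradicts Proposition 3.

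So $\mathcal D$ contains a non-zero compact operator. It is irreducible, because $\mathcal N$ is a factor, and hence it contains all compact operators.

If $\mathcal N$ were injective, then $C^*(\mathcal N,\mathcal N')\cong\mathcal N\otimes_{\min}\mathcal N'$ by [C]. Type III factors with separable predual are simple C*-algebras, and so is their minimal tensor product [T]. This is impossible, since the compact operators form a proper ideal. ∎

*Proof of Theorem B.2.* Each $A\in\mathcal N_c$ is the norm limit of $\alpha_{(0,r)}(A)\in\mathcal A(r)'$ as $r\downarrow0$. The same holds for $\mathcal N'_c$, with the opposite translation. The algebras $\mathcal A(r)'$ increase as $r$ decreases, so $P_\Omega\in\mathcal D$ lies in the norm closure of their union.

Hence for some $r>0$ there is a self-adjoint $T\in\mathcal A(r)'$ with $\|T-P_\Omega\|<\frac14$. The spectral subspace of $T$ for $(\frac12,\infty)$ is spanned by a single unit vector $\Phi$, and $\langle\Omega,\Phi\rangle\neq0$. This $\Phi$ is a joint eigenvector of $\mathcal A(r)$.

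Let $f\in\mathcal A(r/2)$ be a projection. For small $x$ we have $\alpha_{-x}(f)\in\mathcal A(r)$, so the continuous function $\|fU(x)\Phi\|$ takes only the values $0$ and $1$. Replacing $f$ by $1-f$ if necessary, we get $fU(x)\Phi=0$ near $x=0$.

By the spectrum condition and the edge-of-the-wedge theorem, this holds for all $x$. Letting $x\to\infty$ along a ray gives $\langle\Omega,\Phi\rangle f\Omega=0$. Since $\Omega$ is separating, $f=0$. Thus $\mathcal A(r/2)=\mathbb C1$. ∎
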